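\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Presentations for quantum centraliser algebras,\\
and skein theories for quantum link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the centraliser algebras of the tensor powers of any
finite-dimensional module for a generic quantum group have a presentation of
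Temperley-Lieb type: one finite list of generators and relations, repeated along
the strands. We also show that the Reshetikhin-Turaev link invariant of every
simple module is determined by finitely many skein relations between ordinary
tangles. For the simple $U_q(\mathfrak{sl}_2)$-modules, relations on four
strands present the algebras, and relations on three strands evaluate the
coloured Jones polynomials.
\end{abstract}

\section{Introduction}

The Temperley-Lieb algebra \cite{TL} has generators $e_1,\dots,e_{n-1}$ and
defining relations
\[
e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\]
Complete proofs may be found in \cite{BDP,East}. Much of the usefulness of this
presentation comes from its being \emph{local}. Apart from the commuting
relations, it consists of a fixed finite list on at most three adjacent strands,
and the list does not depend on $n$. This is the algebraic counterpart of the
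fact that the Jones polynomial can be defined by a skein relation. The Hecke and
BMW algebras stand in the same relation to the HOMFLYPT and Kauffman polynomials
\cite{Jones,BW}.

These examples come from vector representations of quantum groups. Every simple
module $V$ for a quantum group gives algebras $\End(V^{\ot n})$ and a link
invariant \cite{RT}, which raises two questions. Do the algebras always have a
local presentation? Is the invariant always determined by finitely many skein
relations?

The answers have been sought one module at a time. Lehrer and Zhang showed that
braids generate the algebras for every simple $U_q(\mathfrak{sl}_2)$-module
\cite{LZ1}, and that relations on four strands suffice for the three-dimensional
one \cite{LZ2}. Generators and some relations for higher spins were studied by
Flores and Peltola \cite{FP}. For the Links-Gould invariant, which comes from a
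superalgebra and is not covered here, a skein theory was obtained in
\cite{MW,GHKST}. A related programme adjoins trivalent vertices and presents
categories of fundamental modules by webs \cite{Kup,CKM,BERT,BER,SW}. There is
also a general finite presentation theorem for subfactor planar algebras of
finite depth \cite{KT}, a hypothesis that fails at generic $q$.

The purpose of this article is to answer both questions affirmatively at generic
$q$, for all semisimple Lie algebras and all simple modules (Theorems
\ref{t:pres} and \ref{t:skein}). As far as we know, neither answer was previously
available in this generality. No vertices or auxiliary colours occur in the skein
relations. We then treat all simple $U_q(\mathfrak{sl}_2)$-modules, where the
number of strands required turns out to be independent of the dimension
(Theorems \ref{t:sl2} and \ref{t:jones}).

In Section \ref{s:classical} we prove the classical case, using the theorems of
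Hilbert and Weyl \cite{Weyl} in the functorial form employed by Snowden
\cite{Sn}. Section \ref{s:quantum} passes to generic $q$. The difficulty is that
an algebra given by a presentation may become larger under deformation, even
infinite-dimensional. We exclude this with a factorisation modelled on the one
used for Hecke and BMW algebras \cite{Jones,BW}; see also \cite{MW}. Skein
relations are treated in Section \ref{s:skein}, and $\mathfrak{sl}_2$ in Section
\ref{s:sl2}.

The general theorems have two limitations. They give no closed formula for the
relations or for the number of strands involved, and they say nothing about roots
of unity.

\section{Preliminaries and statement of the main results}\label{s:prelim}

\subsection{Towers and presentations}

A \emph{tower} over a commutative ring $R$ is a sequence of $R$-algebras
$A_0=R,A_1,A_2,\dots$ with associative and unital algebra morphisms
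$\ot:A_m\ot_RA_n\to A_{m+n}$. We think of an element of $A_n$ as a box on $n$
strands. Given an interval $I\subseteq[1,n]$ of integers, we write $A_I$ for the
image of $A_{|I|}$ placed on the strands in $I$. A product of subspaces always
means the span of the products of their elements.

For $w\ge1$, let $A_n^{(w)}$ be the $R$-algebra with a generator $x_I$ for each
interval $I\subseteq[1,n]$ with $|I|\le w$ and each $x\in A_{|I|}$, subject to
the following relations.
\begin{itemize}
\item[(W1)] Each map $x\mapsto x_I$ is a unital algebra morphism.
\item[(W2)] $(1_i\ot x\ot1_j)_I=x_J$, where $J$ is $I$ without its first $i$ and
last $j$ points.
\item[(W3)] $x_Iy_J=y_Jx_I$ if $I\cap J=\varnothing$.
\end{itemize}
There is a natural morphism $\theta_n:A_n^{(w)}\to A_n$, which is an isomorphism
for $n\le w$. We say the tower has \emph{width at most $w$} if every $\theta_n$
is an isomorphism. When the algebras are finite-dimensional, this says that one
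finite list of generators and relations, together with its translates and (W3),
presents every $A_n$. For example, the Temperley-Lieb tower has width at most $3$.

The construction of $A_n^{(w)}$ commutes with change of the ring $R$. In
particular, the width of a tower over a field is unchanged by field extension.

\subsection{Quantum groups and tangles}\label{ss:quantum}

Let $\g$ be a complex semisimple Lie algebra. We work over $\Bbbk=\C(q^{1/D})$,
where $q$ is an indeterminate and $D$ is chosen so that the braiding and twist
are defined. A finite-dimensional $\g$-module $V$ deforms to a type 1 module
$V_q$ for $U_q(\g)$. The \emph{centraliser algebras}
\[
A_n(V)=\End_{U_q(\g)}(V_q^{\ot n})
\]
form a tower. Writing $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ for the
braid group, the braiding gives morphisms $\beta_n:\Bbbk B_n\to A_n(V)$.

All tangles are framed and oriented, and are taken up to isotopy. For simple $V$,
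let $F_V$ be the Reshetikhin-Turaev functor \cite{RT}, extended linearly to
$\Bbbk$-linear combinations of tangles. A \emph{skein relation} is a linear
combination of tangles with a common boundary. The \emph{ideal generated} by a
set of skein relations is the span of everything obtained by inserting them into
larger tangles. An \emph{upward $n$-tangle} has $n$ ends at the bottom and $n$ at
the top, all pointing upwards. Joining its two rightmost ends gives an upward
$(n-1)$-tangle, and we denote this operation by $\cl$.

Put $\cO=\C[[h]]$ and $\F=\C((h))$, and embed $\Bbbk$ in $\F$ by $q=e^{h/2}$. Let
$\Omega\in\g\ot\g$ be the Casimir tensor. We will use Drinfeld's theorem in the
following form \cite{Dr}, \cite[Chapters XIX and XX]{Kas}. There is an
$\cO$-linear ribbon category $\mathcal D$ such that:
\begin{itemize}
\item its objects are the finite-dimensional $\g$-modules, and its morphism
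spaces are $\Hom_\g(X,Y)[[h]]$;
\item its associator is a power series in $h\Omega_{12}$ and $h\Omega_{23}$, its
braiding is the flip composed with $e^{h\Omega/2}$, and modulo $h$ it is the
usual category of $\g$-modules;
\item it is ribbon equivalent to the category of $U_h(\g)$-modules that are free
of finite rank over $\cO$, with $V$ corresponding to its deformation.
\end{itemize}
Thus, after extending scalars to $\F$, both $A_n(V)$ and $F_V$ may be computed in
$\mathcal D$.

\subsection{Statement of the main results}

\begin{thm}\label{t:pres}
For every complex semisimple Lie algebra $\g$ and every finite-dimensional
$\g$-module $V$, the tower of centraliser algebras $A_n(V)$ has finite width.
\end{thm}

A \emph{translate} of an element of $\Bbbk B_w$ is its image in $\Bbbk B_n$ under
a shift $\sigma_i\mapsto\sigma_{i+j}$.

\begin{cor}\label{c:braid}
Suppose every $\beta_n$ is surjective, and let $w\ge2$ be a bound for the width.
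Then for all $n\ge w$ the ideal $\ker\beta_n$ is generated by the translates of
$\ker\beta_w$.
\end{cor}

The hypothesis holds, for example, for the strongly multiplicity free modules of
\cite{LZ1}. The next result needs no hypothesis of this kind.

\begin{thm}\label{t:skein}
For every complex semisimple Lie algebra $\g$ and every finite-dimensional simple
$\g$-module $V$, the kernel of $F_V$ is generated by a finite set of skein
relations. In particular, $F_V$ is the only $\Bbbk$-valued invariant of framed
oriented links that satisfies these relations and takes the value $1$ on the
empty link.
\end{thm}

Now let $\g=\mathfrak{sl}_2$, and let $V_d$ be the simple module of dimension
$d+1$. The algebra $A_n(V_d)$ is obtained by cutting down the Temperley-Lieb
algebra on $nd$ strands by $n$ Jones-Wenzl projectors of size $d$. The case $d=2$
of the next theorem is due to Lehrer and Zhang \cite{LZ2}.

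\begin{thm}\label{t:sl2}
For every $d\ge1$, the tower $A_n(V_d)$ has width at most $4$. For $n\ge4$, the
algebra $A_n(V_d)$ is the quotient of $\Bbbk B_n$ by the translates of
$\ker\beta_4$. If $d\ge2$, the translates of $\ker\beta_3$ do not suffice.
\end{thm}

Fewer relations are needed to evaluate links. Let $\lambda_t$ be the eigenvalue
of the braiding on the summand $V_t$ of $V_d\ot V_d$, for $t=0,2,\dots,2d$.

\begin{thm}\label{t:jones}
For every $d\ge1$, there are scalars $c_{ijk}^{i'j'k'}$ and $\tau_j$ such that
$F_{V_d}$ satisfies the skein relations
\begin{gather}
\textstyle\prod_t(\sigma_1-\lambda_t)=0,\tag{J1}\\
\textstyle\sigma_2^i\sigma_1^j\sigma_2^k=\sum_{i',j',k'}
c_{ijk}^{i'j'k'}\,\sigma_1^{i'}\sigma_2^{j'}\sigma_1^{k'},\tag{J2}\\
\cl(\sigma_1^j)=\tau_j1_1,\tag{J3}
\end{gather}
where all exponents range over $0,\dots,d$. These relations and the value on the
unknot determine the coloured Jones polynomial $F_{V_d}(L)$ of every non-empty
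link $L$.
\end{thm}

\section{The classical towers}\label{s:classical}

Throughout this section, $H$ is a compact group and $U$ is a finite-dimensional
complex $H$-module. We will show that the tower $C_n=\End_H(U^{\ot n})$ has finite
width.

Put $E=\End(U)$. For a finite set $S$, let $C_S=(E^{\ot S})^H$, so that
$C_{[1,n]}=C_n$. Given an integer $a$, define
\[
P_S=\bigoplus_{\Pi}\ \bigotimes_{B\in\Pi}C_B,
\]
where $\Pi$ runs over the set partitions of $S$ with all blocks of size at most
$a$. Taking tensor products gives a linear map $\mu:P_S\to C_S$, whose kernel we
denote by $J_S$. Our first lemma concerns tensor products only, and ignores
composition. The argument is the boundedness argument of \cite{Sn}.

\begin{lemma}\label{l:hilbert}
There are integers $a\ge2$ and $b$ such that, for every finite set $S$:
\begin{enumerate}
\item[(i)] the map $\mu:P_S\to C_S$ is surjective;
\item[(ii)] $J_S$ is spanned by the subspaces $J_{S'}\ot P_{S\setminus S'}$, for
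$S'\subseteq S$ with $|S'|\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite-dimensional vector space $Z$, let $Q(Z)=\Sym(E\ot Z)^H$. Each graded
piece $Q_j$ is a polynomial functor of $Z$. Say that a sum of polynomial functors
is \emph{$\ell$-bounded} if it involves only Schur functors with at most $\ell$
rows. Subquotients of an $\ell$-bounded functor are $\ell$-bounded, and such a
functor is zero if it vanishes on $\C^\ell$. By the Cauchy formula, $Q$ is
$N$-bounded, where $N=\dim E$.

By Hilbert's theorem, $Q(\C^N)$ is generated in degrees at most $a$, for some
$a\ge2$. Put $X=Q_1\oplus\dots\oplus Q_a$ and $P=\Sym X$. The cokernel of
$P\to Q$ is $N$-bounded and vanishes on $\C^N$, so $P\to Q$ is surjective.

Let $J$ be its kernel. Then $J/XJ\cong\operatorname{Tor}_1^P(Q,\C)$ is the first
homology of the Koszul complex $Q\ot\Lambda^\bullet X$. It is therefore a
subquotient of $Q\ot X$, and so is $2N$-bounded. Since $P(\C^{2N})$ is a
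polynomial ring in finitely many variables, $(J/XJ)(\C^{2N})$ is
finite-dimensional. Say it vanishes in degrees greater than $b$. Then so does the
functor $J/XJ$, and hence the ideal $J(Z)$ is generated in degrees at most $b$
for every $Z$.

Finally, take $Z=\C^S$. The weight spaces of $Q(Z)$, $P(Z)$ and $J(Z)$ for the
weight $(1,\dots,1)$ are $C_S$, $P_S$ and $J_S$, and both statements follow.
\end{proof}

We fix such $a$ and $b$, and put
\[
w=\max(a^2,b).
\]
Note that $w>a$ and $w\ge4$. The flips of adjacent strands satisfy the Coxeter
relations in $C_n^{(w)}$, so we may conjugate elements of $C_n^{(w)}$ by
permutations. We use this to place a generator on strands that are not adjacent.

\begin{lemma}\label{l:place}
For each $S\subseteq[1,n]$ with $|S|\le w$ there is an algebra morphism
$\epsilon_S:C_S\to C_n^{(w)}$, such that:
\begin{enumerate}
\item[(i)] $\epsilon_S$ restricts to $\epsilon_{S'}$ whenever $S'\subseteq S$;
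\item[(ii)] $\epsilon_I(x)=x_I$ if $I$ is an interval;
\item[(iii)] the images of $\epsilon_S$ and $\epsilon_{S'}$ commute if
$S\cap S'=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=|S|$, and choose a permutation $\pi$ taking $[1,j]$ to $S$. Identify $C_S$
with $C_j$ by means of $\pi$, and put $\epsilon_S(x)=\pi x_{[1,j]}\pi^{-1}$. By
(W3), this is unaffected by changing $\pi$ on $[j+1,n]$. By (W1) and (W2), it is
unaffected by reordering $[1,j]$. So $\epsilon_S$ is well defined, and the maps
are equivariant for conjugation by permutations. Part (i) follows from (W2), by
listing the points of $S'$ first.

If $|I|<w$, the relations on an interval of length $|I|+1$ show that conjugation
by a cycle takes $x_I$ to $x_{I+1}$. This gives (ii) when $|I|<w$. If $|I|=w$,
the two morphisms in (ii) agree on all subintervals of length at most $a$. These
generate $C_I$, by Lemma \ref{l:hilbert}(i) and because the flips are among them.

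For (iii), conjugate $S$ and $S'$ to disjoint intervals, and apply (ii) and (W3).
\end{proof}

\begin{prop}\label{p:classical}
The tower $(C_n)$ has width at most $w$.
\end{prop}

\begin{proof}
For $S\subseteq[1,n]$, define $\nu:P_S\to C_n^{(w)}$ by
$\nu(\bigotimes_Bx_B)=\prod_B\epsilon_B(x_B)$. The order of the factors is
immaterial, by Lemma \ref{l:place}(iii). If $|S|\le w$, then
$\nu=\epsilon_S\circ\mu$ on $P_S$. Since $b\le w$, Lemma \ref{l:hilbert}(ii) shows
that $\nu$ vanishes on $J_{[1,n]}$. As $\theta_n\circ\nu=\mu$, it now suffices to
show that $\nu(P_{[1,n]})=C_n^{(w)}$.

The algebra $C_n^{(w)}$ is generated by the elements $\epsilon_S(x)$ with
$|S|\le a$, and $\nu(P_{[1,n]})$ contains the identity. Consider a product
$\epsilon_S(x)\prod_B\epsilon_B(x_B)$. The blocks $B$ that meet $S$ have a union
$S'\supseteq S$ of size at most $a^2\le w$. The product of $\epsilon_S(x)$ with
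the corresponding factors lies in $\epsilon_{S'}(C_{S'})=\nu(P_{S'})$, and the
remaining blocks partition the complement of $S'$. So $\nu(P_{[1,n]})$ is closed
under left multiplication by the generators, as required.
\end{proof}

\section{Presentations for the quantum towers}\label{s:quantum}

We keep the notation of Section \ref{s:classical}. A \emph{deformation} of
$(C_n)$ is a tower $(A_n)$ over $\cO$ such that each $A_n$ is free of finite rank,
and $(A_n/hA_n)\cong(C_n)$ as towers. We fix a deformation, and aim to show that
it too has width at most $w$. The main tool is the following factorisation.

\begin{lemma}\label{l:factor}
Let $n=m+j$ with $j\ge1$, and let $L$ consist of the last $\min(n,aj)$ points of
$[1,n]$. Then
\[
A_n=A_{[1,m]}\,A_L\,A_{[1,m]}.
\]
\end{lemma}

\begin{proof}
By Nakayama's Lemma, it is enough to prove this for $C_n$. By Lemma
\ref{l:hilbert}(i), we need only consider an element $x=\bigotimes_Bx_B$ whose
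blocks have size at most $a$. Let $S$ be the union of the blocks that meet
$[m+1,n]$. Then $[m+1,n]\subseteq S$ and $|S|\le aj$. Some permutation $\pi$ of
$[1,m]$ takes $S$ to a final interval of $[1,n]$, and then
$\pi x\pi^{-1}=y\ot z$ with $y\in C_{n-|S|}$ and $z\in C_{|S|}$. Thus
$x=\pi^{-1}(y\ot1)\cdot(1\ot z)\cdot\pi$ has the required form.
\end{proof}

\begin{prop}\label{p:deform}
Every deformation of $(C_n)$ has width at most $w$.
\end{prop}

\begin{proof}
We show that $\theta_n$ is an isomorphism by induction on $n$, and we may assume
that $n>w$. By induction, $A_{n-1}=A_{n-1}^{(w)}$ maps to $A_n^{(w)}$. In this
proof, $A_I$ denotes the image of $A_{|I|}$ in $A_n^{(w)}$. This makes sense for
intervals $I$ that lie in $[1,n-1]$ or have length at most $w$. Put
\[
X=A_{[n-w+1,n]},\qquad Y=A_{[n-a+1,n]},\qquad M=A_{[1,n-1]}\,Y\,A_{[1,n-1]}.
\]
We claim that $M=A_n^{(w)}$.

Lemma \ref{l:factor}, applied in $A_w$ with $j=1$, gives $X\subseteq M$. So $M$
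contains all the generators. Applied in $A_{n-1}$ with $j=a-1$, the lemma gives
\[
A_{[1,n-1]}=A_{[1,n-a]}\,A_L\,A_{[1,n-a]},
\]
where $L$ consists of the last $a(a-1)$ points of $[1,n-1]$. By (W3), the outer
factors commute with $Y$. Since $a(a-1)+1\le w$, we also have
$YA_LY\subseteq X$. Hence
\[
Y\,A_{[1,n-1]}\,Y\subseteq A_{[1,n-a]}\,X\,A_{[1,n-a]}\subseteq M.
\]
So $M$ is closed under multiplication, and the claim follows.

In particular, $A_n^{(w)}$ is a finitely generated $\cO$-module. By Proposition
\ref{p:classical}, $\theta_n$ is an isomorphism modulo $h$, so it is surjective by
Nakayama's Lemma. It splits as a map of modules, because $A_n$ is free. Its
kernel $K$ is therefore finitely generated and satisfies $K/hK=0$, so $K=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:pres}]
Let $H$ be the simply connected compact group with complexified Lie algebra $\g$,
and let $U=V$. The algebras $\End_{\mathcal D}(V^{\ot n})$, with a fixed
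bracketing of each tensor power, form a deformation of $(C_n)$. This has finite
width by Proposition \ref{p:deform}. Over $\F$ it becomes the tower
$A_n(V)\ot_\Bbbk\F$, so $(A_n(V))$ has finite width as well.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:braid}]
Let $\overline B_n$ be the quotient of $\Bbbk B_n$ by the translates of
$\ker\beta_w$. For each interval $I$ with $|I|\le w$, the braids on the strands
in $I$ give a morphism $A_{|I|}(V)\to\overline B_n$. These morphisms satisfy
(W1)--(W3), so they induce a surjection $A_n^{(w)}(V)\to\overline B_n$. Its
composite with $\overline B_n\to A_n(V)$ is the isomorphism $\theta_n$, so the
latter map is an isomorphism too.
\end{proof}

\section{Skein relations}\label{s:skein}

Throughout this section $V$ is simple. Let $T_n\subseteq A_n(V)$ be the span of
the values of $F_V$ on upward $n$-tangles. These algebras form a tower, which may
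be smaller than $(A_n(V))$. To apply Section \ref{s:quantum}, we will use a
different compact group.

Give $V$ a Hermitian form that is invariant under the compact real form of $\g$.
Then $\Omega$ acts on $V\ot V$ as a self-adjoint operator. Put
\[
H=\{g\in\mathrm U(V):g\ot g\text{ commutes with }\Omega\},\qquad U=V.
\]
Call a mixed tensor on $V$ a \emph{contraction} if it is built from copies of
$\Omega$ and $\mathrm{id}_V$ by taking tensor products, permuting factors and
contracting indices. We need the following form of Tannaka-Krein duality, due to
Schrijver \cite{Sch}. A graded subalgebra of the mixed tensor algebra that
contains $\mathrm{id}_V$, and is closed under these operations and under adjoints,
is the algebra of all invariants of its pointwise stabiliser in $\mathrm U(V)$.
It follows that $C_n=\End_H(V^{\ot n})$ is spanned by contractions.

\begin{lemma}\label{l:T}
There are integers $2\le a\le w$ such that the tower $(T_n)$ has width at most
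$w$, and $T_n=T_{[1,n-1]}\,T_{[n-a+1,n]}\,T_{[1,n-1]}$ for all $n\ge a$.
\end{lemma}

\begin{proof}
On tensor products of copies of $V$ and $V^*$, the associator and braiding of
$\mathcal D$ are power series in $\Omega$ and its partial transposes, composed
with flips. Since $V$ is simple, the duality maps are scalar multiples of the
usual ones. All these maps commute with $H$. Consequently, the algebras
$A_n=C_n[[h]]$ form a subtower of $\End_{\mathcal D}(V^{\ot n})$. This subtower is
a deformation of $(C_n)$, and it contains the values of all upward tangles.

Conversely, consider a contraction in $C_n$. Draw it as a tangle diagram with
boxes labelled $\Omega$, choosing the crossings arbitrarily, and replace each box
by $(\sigma_1^2-1)/h$. This gives an $\F$-linear combination of tangles whose
value lies in $A_n$, and reduces modulo $h$ to the given contraction. By
Nakayama's Lemma, such values span $A_n$ over $\cO$.

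Thus $T_n\ot_\Bbbk\F\cong A_n\ot_\cO\F$ as towers. The two statements follow from
Proposition \ref{p:deform} and Lemma \ref{l:factor}, since both descend along a
field extension.
\end{proof}

We also need the relative version of Alexander's theorem \cite{Al}.

\begin{lemma}\label{l:alex}
Every upward tangle is obtained from a braid by repeatedly applying $\cl$.
\end{lemma}

\begin{proof}
Take a polygonal diagram in a rectangle, and choose a point $O$ in the rectangle
to the right of the diagram. Alexander's procedure subdivides each segment that
runs anticlockwise about $O$, and replaces each piece by two sides of a triangle
containing $O$, passing over or under the rest of the diagram. This takes place
inside the rectangle and fixes the ends. Afterwards all segments run clockwise,
and cutting along the ray to the right of $O$ gives a braid. The framing can be
corrected by inserting curls, each of which is $\cl(\sigma_1^{\pm1})$ and adds one
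more clockwise turn.
\end{proof}

We can now define the relations. For $0\le j\le w$, choose a set $\mathcal B_j$
of upward $j$-tangles that contains the identity, and whose values form a basis
of $T_j$. Let $\Sigma$ be the finite set of skein relations in the kernel of
$F_V$ that express each of the following in terms of the appropriate
$\mathcal B_j$:
\begin{itemize}
\item[(S1)] the products $xy$, for $x,y\in\mathcal B_j$;
\item[(S2)] the tangles $1_1\ot x$ and $x\ot1_1$, for $x\in\mathcal B_j$ with $j<w$;
\item[(S3)] the tangles $\cl(x)$, for $x\in\mathcal B_j$ with $j\ge1$;
\item[(S4)] the two crossings $\sigma_1^{\pm1}$.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{t:skein}]
Let $\mathcal S$ be the linear category of tangles modulo the ideal generated by
$\Sigma$, and let $\mathcal S_n$ be its algebra of upward $n$-tangles. We must
show that $F_V$ is faithful on $\mathcal S$.

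For $j\le w$, the chosen bases give linear maps $\iota_j:T_j\to\mathcal S_j$. By
(S1), (S2) and isotopy, their translates satisfy (W1)--(W3). So by Lemma
\ref{l:T} they extend to morphisms $\iota_n:T_n\to\mathcal S_n$ for all $n$,
which are compatible with adding strands and satisfy
$F_V\circ\iota_n=\mathrm{id}$.

By (S4), the image of $\iota_n$ contains every braid. We claim that $\cl$ takes
this image into the image of $\iota_{n-1}$. For $n\le w$ this is (S3). For $n>w$,
Lemma \ref{l:T} reduces us to a product $xyz$, where $x,z\in\iota_{n-1}(T_{n-1})$
lie on the first $n-1$ strands, and $y\in\iota_a(T_a)$ lies on the last $a$. Then
$\cl(xyz)=x\cl(y)z$, and (S3) applies to $y$. This proves the claim.

It follows from Lemma \ref{l:alex} that every $\iota_n$ is surjective, so $F_V$ is
injective on every $\mathcal S_n$. An arbitrary tangle has equally many incoming
and outgoing ends. Moving the former to the bottom and the latter to the top, by
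attaching cups, caps and crossings, is an invertible operation in $\mathcal S$,
and it takes elements of the kernel of $F_V$ to elements of the kernel. So $F_V$
is injective on all morphism spaces.

The last assertion of the theorem is the case $\mathcal S_0=\Bbbk$.
\end{proof}

\section{Temperley-Lieb algebras of higher spin}\label{s:sl2}

We now prove Theorems \ref{t:sl2} and \ref{t:jones}. The overall plan is that of
Section \ref{s:quantum}, but invariant theory is replaced by recoupling theory,
for which we refer to \cite{KL}.

\subsection{Recoupling}

From now on, $V_p$ denotes the simple $U_q(\mathfrak{sl}_2)$-module of highest
weight $p$. We fix $d\ge1$, and write $V=V_d$, $A_n=A_n(V)$ and
$\mathbf t=\{0,2,\dots,2d\}$. A triple $(p,s,p')$ is \emph{admissible} if it has
even sum and satisfies the triangle inequalities. In this case there are non-zero
\emph{vertices} $V_p\ot V_s\to V_{p'}$ and $V_{p'}\to V_p\ot V_s$, unique up to
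scalars, which we fix.

Say that $p$ \emph{occurs at level $m$} if $M_{m,p}=\Hom(V_p,V^{\ot m})$ is
non-zero. For $m\ge2$, this means that $0\le p\le md$ and $p\equiv md\pmod2$. The
non-zero $M_{m,p}$ are the simple modules of the split semisimple algebra $A_m$,
so its simple bimodules are the spaces $\Hom_\Bbbk(M_{m,p},M_{m,p'})$. As an
$A_{m-1}$-module,
\begin{equation}\label{e:branch}
M_{m,p}=\bigoplus_{(\ell,d,p)\text{ admissible}}M_{m-1,\ell}.
\end{equation}
For $t\in\mathbf t$, let $e_t\in A_2$ be the projection onto $V_t$. The
eigenvalues $\lambda_t$ are distinct, so $A_2$ is spanned by
$1,\sigma_1,\dots,\sigma_1^d$.

The space $\Hom(V_p,V_x\ot V_y\ot V_z)$ has two bases, obtained by fusing either
the first two factors or the last two. We will need the following well-known fact.

\begin{lemma}\label{l:tet}
Every entry of the two change of basis matrices is non-zero.
\end{lemma}

\begin{proof}
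By \cite[Chapter 9]{KL}, each entry is a non-zero multiple of a sum
\[
\sum_{z=\max a_i}^{\min b_j}
\frac{(-1)^z[z+1]!}{\prod_{i=1}^4[z-a_i]!\ \prod_{j=1}^3[b_j-z]!}.
\]
Here the $a_i$ and $b_j$ are the half-sums of the labels at the vertices, and
around the four-cycles, of a tetrahedron. We have $\sum a_i=\sum b_j$, and
admissibility ensures that the range of summation is non-empty. The quantum
integer $[k]$ has degree $k-1$ in $q$. So passing from $z$ to $z+1\le\min b_j$
raises the degree of the summand by $2\sum b_j-6z-2\ge4$. The last summand
therefore cannot cancel.
\end{proof}

For $s\in\mathbf t$ with $(p,s,p')$ admissible, let $\kappa_s^{p,p'}$ be the
composite of vertices
\[
V_p\ot V\longrightarrow V_p\ot V_s\ot V\longrightarrow V_{p'}\ot V.
\]
For fixed $p$ and $p'$, these maps form a basis of $\Hom(V_p\ot V,V_{p'}\ot V)$.
In particular, the elements $u_s=\kappa_s^{d,d}$ form a basis of $A_2$.

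We regard $u_s$ as an element of $A_{m+1}$ by placing it on the last two strands.
There is an $A_m$-bimodule decomposition
\[
A_{m+1}=\bigoplus_{p,p'}\Hom_\Bbbk(M_{m,p},M_{m,p'})\ot\Hom(V_p\ot V,V_{p'}\ot V),
\]
under which $u_s=\sum\varphi_s^{p,p'}\ot\kappa_s^{p,p'}$, the sum being over
admissible $(p,s,p')$. Up to a non-zero scalar, $\varphi_s^{p,p'}$ takes
$x\in M_{m,p}$ to the composite
\begin{equation}\label{e:phi}
V_{p'}\longrightarrow V_p\ot V_s\xrightarrow{\ x\ot1\ }V^{\ot m}\ot V_s
\longrightarrow V^{\ot m},
\end{equation}
where the last map is a vertex on the last strand. Note that $\varphi_s^{p,p'}$
is $A_{m-1}$-linear.

\begin{lemma}\label{l:bimod}
Let $m\ge2$ and $s\in\mathbf t$. The bimodule $A_mu_sA_m$ is the direct sum of one
copy of $\Hom_\Bbbk(M_{m,p},M_{m,p'})$ for each $p,p'$ occurring at level $m$ with
$(p,s,p')$ admissible. Moreover, $A_{m+1}=\bigoplus_sA_mu_sA_m$.
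\end{lemma}

\begin{proof}
It suffices to show that each such $\varphi_s^{p,p'}$ is non-zero. Suppose $\ell$
occurs at level $m-1$, with both $(\ell,d,p)$ and $(\ell,d,p')$ admissible. By
\eqref{e:phi}, the map $\varphi_s^{p,p'}$ acts on the common summand
$M_{m-1,\ell}$ of \eqref{e:branch} by a non-zero multiple of a recoupling
coefficient. This is non-zero by Lemma \ref{l:tet}.

Such an $\ell$ always exists. For $m=2$, take $\ell=d$. For $m\ge3$, take
$\ell=\max(|p-d|,|p'-d|)$, and use $|p-p'|\le s\le2d$.
\end{proof}

By induction, each $A_n$ is generated by its copies of $A_2$, so we recover the
result of \cite{LZ1} that every $\beta_n$ is surjective. Taking $m=2$, we also
see that
\begin{equation}\label{e:three}
A_3=A_{[1,2]}\,A_{[2,3]}\,A_{[1,2]}.
\end{equation}

\begin{lemma}\label{l:span}
Let $X_1,\dots,X_{n-1}$ be unital subalgebras of an algebra. Suppose $X_i$
commutes with $X_j$ when $|i-j|>1$, and that
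$X_{i+1}X_iX_{i+1}\subseteq X_iX_{i+1}X_i$ for all $i$. Let $D_j$ be the
subalgebra generated by $X_1,\dots,X_{j-1}$. Then $D_n=D_{n-1}X_{n-1}D_{n-1}$.
\end{lemma}

\begin{proof}
This is clear for $n=2$. For $n\ge3$, induction gives
\[
X_{n-1}D_{n-1}X_{n-1}=D_{n-2}\,X_{n-1}X_{n-2}X_{n-1}\,D_{n-2}
\subseteq D_{n-1}X_{n-1}D_{n-1}.
\]
So the right-hand side is a subalgebra, and it contains the generators of $D_n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:jones}]
The existence of (J2) follows from \eqref{e:three}, and that of (J3) from
$A_1=\Bbbk$. By (J1) and (J2), Lemma \ref{l:span} applies to the subalgebras
generated by the individual $\sigma_i$. So modulo these relations, every braid on
$n\ge2$ strands is a linear combination of braids $x\sigma_{n-1}^jy$, with
$x,y\in B_{n-1}$ and $0\le j\le d$. By (J3), we have
$\cl(x\sigma_{n-1}^jy)=\tau_jxy$. Since every link is a closed braid, induction
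on $n$ reduces it to a multiple of the unknot.
\end{proof}

\subsection{Relations on four strands}

Let $m\ge4$, and assume inductively that $\theta_j:A_j^{(4)}\to A_j$ is an
isomorphism for $j\le m$. Then $A_{m+1}^{(4)}$ is an $A_m$-bimodule. By
\eqref{e:three} and Lemma \ref{l:span}, it is the sum of the bimodules
\[
N_s=A_mu_sA_m\subseteq A_{m+1}^{(4)}\qquad(s\in\mathbf t).
\]
We will show that these are no larger than their images in $A_{m+1}$.

Fix $s$, and fix $p,p'$ occurring at level $m$. Let $\mathcal H$ be the space of
bimodule maps
\[
f:N_s\to\Hom_\Bbbk(M_{m,p},M_{m,p'}).
\]
Such a map is determined by $\varphi=f(u_s)$, and $\varphi$ is $A_{m-1}$-linear by
(W3).

\begin{lemma}\label{l:mult}
We have $\dim\mathcal H\le1$, and $\mathcal H=0$ unless $(p,s,p')$ is admissible.
\end{lemma}

\begin{proof}
\emph{Case 1: $\min(p,p')\le(m-2)d$.} Reflection of Temperley-Lieb diagrams gives
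an anti-automorphism of $A_{m+1}^{(4)}$ that fixes $u_s$ and the central
idempotents of $A_m$. So we may assume that $p\le(m-2)d$. Since $m-2\ge2$, it
follows that $p$ occurs at level $m-2$. Choose a non-zero $x_0\in M_{m-2,p}$, and
let $x\in M_{m,p}$ be its tensor product with the cup $V_0\to V\ot V$. Placing the
projections $e_t$ on strands $m-1$ and $m$, we have $e_0x=x$.

Suppose $t\in\mathbf t$ and $(p,t,p')$ is admissible. By \eqref{e:phi},
$\varphi_t^{p,p'}(x)$ is a non-zero multiple of the composite
\[
V_{p'}\longrightarrow V_p\ot V_t\longrightarrow V^{\ot(m-2)}\ot V^{\ot2},
\]
where the second map is the tensor product of $x_0$ with a vertex. This is
non-zero, and lies in the image of $e_t$. So the maps $\varphi_t^{p,p'}$ are
linearly independent. Their number is $\dim\Hom(V_p\ot V,V_{p'}\ot V)$, which by
\eqref{e:branch} is at least $\dim\Hom_{A_{m-1}}(M_{m,p},M_{m,p'})$. Hence
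$\varphi=\sum_tc_t\varphi_t^{p,p'}$ for some scalars $c_t$.

If $t\ne s$, then $(0,s,t)$ is not admissible, so Lemma \ref{l:bimod} gives
$e_tu_se_0=0$ in $A_3$. This relation holds in $N_s$, so $e_t\varphi(x)=0$, and
therefore $c_t=0$. Thus $\varphi$ is a multiple of $\varphi_s^{p,p'}$ if
$(p,s,p')$ is admissible, and is zero otherwise.

\medskip\noindent
\emph{Case 2: $p,p'>(m-2)d$.} Put
\[
r=(m-3)d,\qquad t=p-r,\qquad t'=p'-r.
\]
Then $V_r$ occurs exactly once in $V^{\ot(m-3)}$. Also $d<t,t'\le3d$, and both $t$
and $t'$ occur at level $3$. Let $A_3$ act on strands $m-2$, $m-1$ and $m$. Fusing
the first $m-3$ strands to $V_r$, and the last three to $V_t$ or $V_{t'}$, gives
an $A_3$-linear inclusion and projection
\[
\iota:M_{3,t}\to M_{m,p}\qquad\text{and}\qquad\rho:M_{m,p'}\to M_{3,t'}.
\]
The relations on the last four strands map the $A_3$-bimodule
$A_3u_sA_3\subseteq A_4$ into $N_s$. So each $f\in\mathcal H$ gives an
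$A_3$-bimodule map
\[
A_3u_sA_3\to\Hom_\Bbbk(M_{3,t},M_{3,t'}),\qquad u_s\mapsto\rho\varphi\iota.
\]
By Lemma \ref{l:bimod}, the space of such maps has dimension at most $1$. It is
zero unless $(t,s,t')$ is admissible, and in that case $(p,s,p')$ is admissible
too. It therefore suffices to show that $\varphi\ne0$ implies
$\rho\varphi\iota\ne0$.

The map $\varphi$ acts by a scalar on each summand $M_{m-1,\ell}$ common to
$M_{m,p}$ and $M_{m,p'}$, and kills the other summands of $M_{m,p}$. Let $\ell_0$
be the least index for which the scalar is non-zero, and put $j=\ell_0-r$. From
$\max(p,p')-d\le\ell_0\le(m-1)d$ we obtain
\[
0<\max(t,t')-d\le j\le2d.
\]
As $j$ is even, it follows that $j\in\mathbf t$, and that $(j,d,t)$ and $(j,d,t')$
are admissible.

Let $y\in M_{3,t}$ be the basis vector in which the first two strands are fused
to $V_j$. Recoupling in $\Hom(V_p,V_r\ot V_j\ot V)$, we may write
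\[
\iota(y)=\sum_{\ell\le r+j}\alpha_\ell z_\ell,
\]
where $z_\ell$ is the vector in which $V_r\ot V_j$ is fused to $V_\ell$. So
$z_\ell$ lies in the summand $M_{m-1,\ell}$. We have $r+j=\ell_0$, and
$\alpha_{\ell_0}\ne0$ by Lemma \ref{l:tet}. By the minimality of $\ell_0$, the
vector $\varphi\iota(y)$ is a non-zero multiple of the corresponding vector
$z'_{\ell_0}\in M_{m,p'}$. Recoupling back, Lemma \ref{l:tet} shows that
$z'_{\ell_0}$ has a non-zero component in which $V_j\ot V$ is fused to $V_{t'}$.
Hence $\rho\varphi\iota(y)\ne0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sl2}]
Since $A_m$ is split semisimple, $\dim\mathcal H$ is the multiplicity of the
corresponding simple bimodule in $N_s$. So Lemmas \ref{l:bimod} and \ref{l:mult}
give
\[
\dim A_{m+1}^{(4)}\le\sum_s\dim N_s\le\dim A_{m+1}.
\]
As $\theta_{m+1}$ is surjective, it is an isomorphism. This completes the
induction, so the width is at most $4$. The second assertion now follows from
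Corollary \ref{c:braid}.

Finally, suppose $d\ge2$, and let $\varepsilon\in\{0,1\}$ have the same parity as
$d$. Make $M_{3,\varepsilon}$ into a $B_4$-module through the morphism
$B_4\to B_3$ that fixes $\sigma_1$ and $\sigma_2$, and sends $\sigma_3$ to
$\sigma_1$. Interchanging $\sigma_1$ and $\sigma_2$ is an inner automorphism of
$B_3$, so both translates of $\ker\beta_3$ annihilate this module. The eigenvalues
of $\sigma_1$ on it are among the $\lambda_t$ with $t\le d+1<2d$. On the other
hand, $\lambda_{2d}$ is an eigenvalue of $\sigma_1$ on every simple $A_4$-module,
because every simple summand of $V^{\ot4}$ occurs in $V_{2d}\ot V_{2d}$. So our
module is not an $A_4$-module, and the translates of $\ker\beta_3$ do not generate
$\ker\beta_4$.
\end{proof}

\begin{rem}
For $V=V_d$ we have $T_n=A_n$, and the conclusions of Lemma \ref{l:T} hold with
$a=2$ and $w=4$. So the skein relations of Theorem \ref{t:skein} may be taken on at
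most four strands, whatever the colour. No bound can work for all Lie algebras at
once, since the vector representation of $\mathfrak{sl}_N$ requires the
antisymmetriser on $N+1$ strands. We do not know whether, for each fixed $\g$,
there is a bound that is independent of the simple module $V$.
\end{rem}

\end{document}
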